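# Two sharp thresholds for approximate Nash equilibria with near-optimal welfare

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deligkas, Fearnley and Savani studied the problem of finding an ε-Nash equilibrium of a bimatrix game whose welfare is within δ of the best ε-Nash equilibrium. They proved a quasi-polynomial lower bound for ε < 1/8 under the exponential time hypothesis. We classify the problem, for small constant δ, at every fixed ε. It is NP-hard below an explicit constant ε\* ≈ 0.335. It is solvable in quasi-polynomial time from ε\* on, and in polynomial time from 1/2 on. For every ε < 1/2 we also give a reduction from 3SAT of size $2^{O(\sqrt n)}$, with no logarithmic loss and with a welfare gap of the optimal order $(1/2-\varepsilon)^2$.

## 1. Introduction

A game is a pair $(R,C)$ of $N\times N$ matrices with rational entries in $[0,1]$. Rectangular games are made square by duplicating strategies. Write $R(x,y)=x^TRy$ and $C(x,y)=x^TCy$. The *regrets* and the *social welfare* of a mixed profile $(x,y)$ are
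$$f=\max_iR(i,y)-R(x,y),\qquad g=\max_jC(x,j)-C(x,y),\qquad \mathrm{SW}=R(x,y)+C(x,y).$$
The profile is an ε-NE if $f,g\le\varepsilon$. Let $\mathrm{OPT}_\varepsilon$ be the largest welfare of an ε-NE. We study the problem called "ε-NE δ-SW" in [DFS].

> **Best(ε, δ).** Given a game, output an ε-NE with $\mathrm{SW}\ge \mathrm{OPT}_\varepsilon-\delta$.

Throughout, $\varepsilon\in(0,1)$ is a fixed rational. Running times omit a factor polynomial in the input length.

### Previous results

Braverman, Ko and Weinstein [BKW] proved a quasi-polynomial lower bound for small constant ε under the exponential time hypothesis (ETH). Deligkas, Fearnley and Savani [DFS] proved an $N^{\tilde\Omega(\log N)}$ bound under ETH for all $\varepsilon<1/8$, with a constant $\delta\le 1/552$. To my knowledge, 1/8 is the best threshold known under a worst-case assumption.

Austrin, Braverman and Chlamtáč [ABC], building on Hazan and Krauthgamer [HK], reached every $\varepsilon<1/2$, with $\delta=\Omega((1/2-\varepsilon)^2)$, under the average-case planted clique assumption. Golowich [Go] recently obtained near-tight conditional bounds for unconstrained equilibria and for free games when the error tends to zero.

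On the algorithmic side:

- Sampling [LMM] finds an $(\varepsilon+\gamma)$-NE of welfare at least $\mathrm{OPT}_\varepsilon-\gamma$ in time $N^{O(\gamma^{-2}\log N)}$. This does not solve Best(ε, δ), because it relaxes ε.
- A 1/2-NE at least as good as the best *exact* equilibrium can be found in polynomial time [ABC].
- Czumaj, Fasoulakis and Jurdziński [CFJ] gave constant-factor guarantees relative to the unconstrained maximum welfare.

Algorithms announced in late 2026 refute ETH; see [MIT]. We therefore state our reductions unconditionally. The proposed replacement for ETH is the Satisfiability Hypothesis (SH), also called Weak ETH. It is equivalent to the statement that for no $\beta>0$ can 3SAT on formulas of size $n$ be solved in time $2^{O(n^{1-\beta})}$ [MIT].

### New results

**Theorem 1.** *The constant $\varepsilon^*$ defined in Section 2 satisfies $0.335<\varepsilon^*<0.3352$, and the following hold.*

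*(a) If $\varepsilon<\varepsilon^*$, then Best(ε, δ) is NP-hard for some constant $\delta>0$. If $\varepsilon<1/4$, it is NP-hard for every $\delta<(1-4\varepsilon)/(1-2\varepsilon)$.*

*(b) If $\varepsilon\ge\varepsilon^*$, then Best(ε, δ) is solvable in time $N^{O(\delta^{-4}\log N)}$ for every $\delta\in(0,1)$.*

*(c) If $\varepsilon\ge1/2$, then Best(ε, δ) is solvable in time $\mathrm{poly}(N,1/\delta)$.*

In particular, throughout the range of [DFS], the problem is NP-hard for every $\delta<2/3$.

Part (a) necessarily uses the fact that the output and the benchmark have the same ε, as they do in [DFS]. The next lower bound holds even when the benchmark is the best exact equilibrium.

**Theorem 2.** *There are absolute constants $c_1,c_2,\eta_0>0$ such that the following hold for $\varepsilon=1/2-\eta$, where $0<\eta<1/2$.*

*(a) A 3CNF formula with $n$ clauses can be mapped deterministically, in time $2^{O(\sqrt n)}$, to a game with these properties. If the formula is satisfiable, the game has an exact equilibrium of welfare $1+\eta$. Otherwise every ε-NE has welfare less than $1+\eta-c_1\eta^2$.*

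*(b) If $\eta\le\eta_0$, then Best$(\varepsilon,c_2\eta^2)$ is solvable in polynomial time.*

For sufficiently small constant δ, depending on ε, we obtain the following classification.

| Range | Complexity of Best(ε, δ) |
|---|---|
| $0<\varepsilon<\varepsilon^*$ | NP-hard |
| $\varepsilon^*\le\varepsilon<1/2$ | Time $N^{O(\log N)}$; under SH, not $N^{O((\log N)^{1-\beta})}$ for any $\beta>0$ |
| $1/2\le\varepsilon<1$ | Polynomial time |

Both thresholds are exact. NP-hardness cannot extend to any $\varepsilon\ge\varepsilon^*$ unless NP has quasi-polynomial algorithms. Polynomial time cannot extend below 1/2 unless 3SAT is solvable in time $2^{O(\sqrt n)}$.

The reduction in [DFS] has size $2^{\sqrt n\,\mathrm{polylog}\,n}$. Its authors note that a linear-size PCP would remove the loss; the shortest known constant-query PCPs have length $O(n\log n)$ [GJ]. Theorem 2(a) removes the loss without using a PCP theorem. Hence an $N^{o(\log N/(\log\log N)^a)}$ algorithm for Best$(\varepsilon,c_1\eta^2)$ would give a $2^{o(n/(\log n)^a)}$ algorithm for 3SAT, with the same $a$.

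**Where ε\* comes from.** Below $\varepsilon^*$, a game can have an isolated ε-NE whose welfare exceeds that of all other ε-NE by a constant. We hide an NP-hard feasibility problem at that point. From $\varepsilon^*$ on, either a small step reduces both regrets, or the dual certificate that no such step exists yields another ε-NE of essentially the same welfare or better.

## 2. The constant ε\*

For $1/3<\varepsilon<1$ and real $k\ge1$, put
$$\lambda=\varepsilon(1+k),\qquad \mu=\lambda/k,\qquad s=\lambda-(1-\varepsilon),\qquad t=(1-\varepsilon)-\mu .$$
Then
$$s+kt=(k-1)(1-\varepsilon),\qquad s-kt=(k+1)(3\varepsilon-1).\tag{1}$$
If $t>0$, it follows that $s>kt$ and $k>1$. Also $\varepsilon<\mu<1-\varepsilon$, so $\varepsilon<1/2$.

Call $(\varepsilon,k)$ **critical** if $t>0$ and
$$kt\,[(1-\varepsilon)t-\varepsilon s]>s(s-t)(\varepsilon+t).\tag{2}$$
Define
$$\varepsilon^*=\sup\{\varepsilon:\ (\varepsilon,k)\text{ is critical for some }k\}.$$
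The critical pairs form an open set, so no pair with $\varepsilon\ge\varepsilon^*$ is critical.

We have $\lambda+\mu=2(1-\varepsilon)+s-t$. Clearing denominators shows that, for $t>0$, condition (2) is equivalent to
$$p+(1-p)(\lambda+\mu)<2(1-\varepsilon),\qquad\text{where } p=\frac{kt^2}{(\varepsilon+t)(s+kt)}.\tag{3}$$

**Lemma 3.** $0.335<\varepsilon^*\le 61/182<0.3352$.

*Proof.* For $\varepsilon=0.335$ and $k=6/5$ we have $6000\,(\varepsilon,s,t)=(2010,432,305)$. Multiplied by $6000^3$, inequality (2) reads $127{,}598{,}580>127{,}010{,}160$. Openness gives the strict lower bound.

Now let $(\varepsilon,k)$ be critical. Put $h=s/t>k$ and $\omega=(1-\varepsilon)/\varepsilon<2$. Since $\varepsilon+t=\varepsilon(\omega-1/k)$, inequality (2) becomes
$$k(\omega-h)>h(h-1)(\omega-1/k).$$
In particular $h<2$. The ratio $(\omega-h)/(\omega-1/k)$ increases with ω, so we may replace ω by 2. This gives
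$$\frac{h(h-1)}{2-h}<\frac{k^2}{2k-1}\le\frac{h^2}{2h-1}.$$
Hence $3h^2-5h+1<0$, and so $h<1.44$. By (1) and $k+h/k\ge2\sqrt h$,
$$\frac{3\varepsilon-1}{1-\varepsilon}=\frac{(h-k)(k-1)}{(h+k)(k+1)}=\frac{h+1-(k+h/k)}{h+1+(k+h/k)}\le\Big(\frac{\sqrt h-1}{\sqrt h+1}\Big)^2<\frac1{121}.$$
Therefore $\varepsilon<61/182$. ∎

## 3. NP-hardness below ε\*

Multiplying all payoffs by $\varepsilon'/\varepsilon\le1$ turns the ε-NE into exactly the ε′-NE and scales welfare by the same factor. So for the first claim of Theorem 1(a), it suffices to treat rational critical pairs $(\varepsilon,k)$.

### 3.1 A game with an isolated best ε-NE

The following gadget resembles the tight instances for the Tsaknakis–Spirakis algorithm studied in [CDHLL].

**Lemma 4.** *Let $(\varepsilon,k)$ be a rational critical pair. There are rationals $\hat\lambda,\hat\mu,r,d,\rho,c\in(0,1)$ and $\kappa>0$ such that the game*

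| | H | Z | Z′ |
|---|---|---|---|
| **H** | $(1-\varepsilon,\,1-\varepsilon)$ | $(0,\,1)$ | $(0,\,1-d)$ |
| **W** | $(1,\,0)$ | $(\hat\lambda,\,\hat\mu)$ | $(r,\,1)$ |

*has the following properties.*

*(i) Each of $\rho\hat\lambda$, $(1-\rho)\hat\mu$ and $\rho r+(1-\rho)d$ is at least $\varepsilon+c$.*

*(ii) Every profile satisfies $\mathrm{SW}-2(1-\varepsilon)-\kappa(g-\varepsilon)\le-c\,\Pr[\text{outcome}\ne(H,H)]$.*

*Proof.* Start with
$$\hat\lambda=\lambda,\quad \hat\mu=\mu,\quad \rho=\frac1{1+k},\quad \kappa=\frac st-1,\quad d=\frac{s(\varepsilon+t)}{kt},\quad r=\lambda-kd.$$
By (2), $(1-\varepsilon)t>\varepsilon s>\varepsilon kt$. This gives $\lambda<1$. It also gives $s(\varepsilon+t)<\lambda t$, so $d<\mu$ and $0<r<1$. The three quantities in (i) equal ε, and this stays true if we vary $d$ while keeping $r=\lambda-kd$.

The column player can deviate by applying to his strategy the map $\phi$ with $H\mapsto Z$, $Z\mapsto Z'$, $Z'\mapsto Z'$. So the left side of (ii) is at most the expectation of
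$$D_{ij}=R_{ij}+C_{ij}-2(1-\varepsilon)-\kappa\,(C_{i,\phi(j)}-C_{ij}-\varepsilon).$$
The entries of $D$ are:

| | H | Z | Z′ |
|---|---|---|---|
| **H** | $0$ | $\kappa(d+\varepsilon)-(1-2\varepsilon)$ | $\kappa\varepsilon-d-(1-2\varepsilon)$ |
| **W** | $-(1-2\varepsilon)-\kappa(\mu-\varepsilon)$ | $s-t-\kappa t$ | $s+(1+\kappa)\varepsilon-kd$ |

At the starting values, $D_{HZ}<0$ is a rearrangement of (2). Also $D_{HZ'}<D_{HZ}$, $D_{WH}<0$, and $D_{WZ}=D_{WZ'}=0$.

Now perturb in three steps, each small enough to preserve all strict inequalities obtained so far.

1. Increase $d$, keeping $r=\lambda-kd$. This makes $D_{WZ'}<0$.
2. Increase κ. This makes $D_{WZ}<0$.
3. Increase $\hat\lambda,\hat\mu,r$. This makes the three quantities in (i) exceed ε.

The entry $D_{HH}$ is still 0, and the other five entries are negative. Any sufficiently small $c>0$ now works. ∎

### 3.2 The reduction

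Take a graph with vertex set $[m]$, an instance of 3-colourability. Fix a rational $\zeta>0$, sufficiently small in terms of the constants of Lemma 4. Replace the gadget's strategies by strategies of the corresponding *types*:

- For both players, H becomes the set of all pairs $(i,a)\in[m]\times[3]$ of a vertex and a colour.
- W becomes rows $w_1,\dots,w_m$, and Z becomes columns $z_1,\dots,z_m$.
- Z′ remains a single column.

Two pairs *conflict* if they give one vertex different colours, or give adjacent vertices the same colour. Payoffs are those of the types, with four changes:

- At $((i,a),(j,b))$, both players get $1-\zeta-\varepsilon-\zeta\cdot\mathbf 1[\text{conflict}]$.
- At $(w_l,(j,b))$, the row player gets $1-\zeta+\zeta(\mathbf 1[l=j]-1/m)$.
- At $((i,a),z_l)$, the column player gets $1-\zeta+\zeta(\mathbf 1[l=i]-1/m)$.
- At $((i,a),Z')$, the column player gets $1-\zeta-d$.

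Each change lowers a payoff by at most $2\zeta$, and all payoffs stay in $[0,1]$.

**Completeness.** Given a proper colouring, let both players mix uniformly over its $m$ pairs. Each gets $1-\zeta-\varepsilon$, and no deviation earns more than $1-\zeta$. Hence $\mathrm{OPT}_\varepsilon\ge2(1-\varepsilon)-2\zeta$.

**Regret bounds.** Consider any profile. Let $P,Q_1,Q_2$ be the probabilities of the types W, Z, Z′, and put $Q=Q_1+Q_2$. Let ξ and ψ be the row and column strategies conditioned on type H, chosen arbitrarily if that type has probability zero. Put
$$\Delta_1=\Pr_{\xi\times\psi}[\text{conflict}]+\Big(\max_l\Pr_\psi[\text{vertex}=l]-\frac1m\Big).$$
Define $\Delta_2$ in the same way, with ξ in the second term. Both numbers are nonnegative. If both vanish, then both supports cover every vertex and have no conflict between them. In that case they define a proper 3-colouring.

Let the row player move her type-H mass to her best $w_l$. Let the column player move his type-H and Z′ mass to his best $z_l$. These deviations show that
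$$\begin{aligned}f&\ge(1-P)\big[(1-Q)(\varepsilon+\zeta\Delta_1)+Q_1\hat\lambda+Q_2r\big],\\ g&\ge(1-Q)\big[(1-P)(\varepsilon+\zeta\Delta_2)+P\hat\mu\big]+Q_2\big[(1-P)d-P\big].\end{aligned}\tag{4}$$

**Soundness.** Suppose the profile is an ε-NE with $\mathrm{SW}\ge2(1-\varepsilon)-3\zeta$. The induced profile on types, played in the gadget, has at least this welfare and has column regret at most $\varepsilon+2\zeta$. By Lemma 4(ii),
$$P,Q\le(3+2\kappa)\zeta/c\le c/4,$$
where the last step holds by the choice of ζ.

Put $\Delta=\rho\Delta_1+(1-\rho)\Delta_2$. By (4) and Lemma 4(i),
$$\begin{aligned}\varepsilon\ge\rho f+(1-\rho)g&\ge(1-P)(1-Q)(\varepsilon+\zeta\Delta)+(\varepsilon+c)(P+Q-2PQ)-PQ\\&=\varepsilon+(1-P)(1-Q)\zeta\Delta+c(P+Q)-(1+\varepsilon+2c)PQ.\end{aligned}$$
Since $(1+\varepsilon+2c)PQ\le4PQ\le cQ$, we get $\Delta=0$. So the graph is 3-colourable.

Thus a solution of Best(ε, ζ) has welfare at least $2(1-\varepsilon)-3\zeta$ exactly when the graph is 3-colourable. This proves the first claim of Theorem 1(a).

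### 3.3 A large gap for ε < 1/4

Use the same construction with $\hat\lambda=\hat\mu=1/2$ and with the column Z′ deleted. Completeness and (4) still hold, with $Q_2=0$.

Suppose the graph is not 3-colourable, and take an ε-NE. By symmetry assume $P\le Q$. The case $P=Q=0$ would force $\Delta_1=\Delta_2=0$, and the case $P=0<Q$ would force $f>\varepsilon$. So $P>0$. Now (4) gives
$$\varepsilon\ge(1-P)\big(\varepsilon+P(\tfrac12-\varepsilon)\big),\qquad\text{so}\qquad 1-Q\le1-P\le\frac{2\varepsilon}{1-2\varepsilon}.$$
Outcomes of type (H,H) have welfare at most $2-2\varepsilon$, and all others have welfare at most 1. Therefore
$$\mathrm{SW}\le1+\frac{4\varepsilon^2}{1-2\varepsilon}=2(1-\varepsilon)-\frac{1-4\varepsilon}{1-2\varepsilon}.$$
Since ζ can be arbitrarily small, Theorem 1(a) follows. ∎

## 4. Rounding without losing welfare

The linear program below and its dual come from the descent method of Tsaknakis and Spirakis [TS]. Deligkas, Fasoulakis and Markakis [DFM] used best responses to mixtures of primal and dual strategies to find 1/3-equilibria. Here we choose the mixture so as to preserve welfare.

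**Lemma 5.** *Let $\varepsilon\ge\varepsilon^*$, let $0<\theta\le1/600$ be rational, and put $\gamma=\theta^2/8$. From an $(\varepsilon+\gamma)$-NE $(x,y)$ one can compute, in polynomial time, an ε-NE of welfare at least $\mathrm{SW}(x,y)-20\theta$.*

*Proof.* Put $u=R(x,y)$, $v=C(x,y)$ and $e=\varepsilon-\theta$. Lemma 3 gives $e>1/3$.

**Step 1: descent.** For profiles $(x',y')$ define the convex functions
$$\begin{aligned}\tilde f(x',y')&=\max_iR(i,y')-R(x',y)-R(x,y')+u,\\ \tilde g(x',y')&=\max_jC(x',j)-C(x',y)-C(x,y')+v.\end{aligned}$$
Then $f(x',y')=\tilde f(x',y')-R(x'-x,y'-y)$, and similarly for $g$. So at $(x_\tau,y_\tau)=(1-\tau)(x,y)+\tau(x',y')$ we have
$$f(x_\tau,y_\tau)\le(1-\tau)f(x,y)+\tau\tilde f(x',y')+2\tau^2,\tag{5}$$
and similarly for $g$.

Minimize $\max(\tilde f,\tilde g)$ by linear programming. If the minimum is at most $e$, step toward a minimizer with $\tau=\theta/4$. By (5), both regrets become at most $\varepsilon+\gamma-\tau\theta+2\tau^2=\varepsilon$. The welfare is at least $(1-\tau)^2(u+v)\ge u+v-\theta$, and we are done.

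**Step 2: the dual.** Otherwise, linear programming duality gives $\rho\in[0,1]$ and mixed strategies $w,z$ such that, for all $x',y'$,
$$\rho[R(w,y')-R(x',y)-R(x,y')+u]+(1-\rho)[C(x',z)-C(x',y)-C(x,y')+v]\ge e.$$
Setting $x'=x$ gives
$$\rho[R(w,y')-R(x,y')]+(1-\rho)[C(x,z)-C(x,y')]\ge e\quad\text{for all }y'.\tag{6}$$
The substitutions $(x',y')=(x,z)$ and $(x',y')=(w,y)$ give
$$\rho R(w,z)\ge e,\qquad(1-\rho)C(w,z)\ge e.\tag{7}$$
Hence $1/3<\rho<2/3$. Exchanging the players if necessary, assume $k:=(1-\rho)/\rho\in[1,2)$.

Put $b=C(x,z)$. Both $R(w,y)-u$ and $b-v$ are at most $\varepsilon+\gamma$. By (6) with $y'=y$, their weighted average is at least $\varepsilon-\theta$. So each is at least $\varepsilon-3(\theta+\gamma)\ge\varepsilon-4\theta$. It follows that
$$u+v\le2(1-\varepsilon)-(1-b)+8\theta.\tag{8}$$
A profile that pays both players at least $1-\varepsilon$ is an ε-NE. By (8), any such profile is an acceptable output.

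Define
$$\lambda'=e(1+k),\qquad\mu'=\lambda'/k,\qquad s'=\lambda'-(1-\varepsilon),\qquad t'=(1-\varepsilon)-\mu'.$$
By (7), $R(w,z)\ge\lambda'\ge\mu'$ and $C(w,z)\ge\mu'$. If $t'\le0$, output $(w,z)$.

So assume $t'>0$. As in (1),
$$s'+kt'=(k-1)(1-\varepsilon),\qquad s'-kt'=(k+1)(2e+\varepsilon-1)>0.$$
Also $t'<2/3-1/2=1/6$. Put
$$p'=\frac{kt'^2}{(\varepsilon+t')(s'+kt')}\le\frac{t'}{2(\varepsilon+t')}<\frac16,\qquad \bar x=p'x+(1-p')w.$$
Since $\lambda'\le2k\varepsilon$, we have $p'\lambda'\le kt'\le s'$. Thus $R(\bar x,z)\ge\lambda'-s'=1-\varepsilon$, and the row regret at $(\bar x,z)$ is at most ε.

**Step 3: the column regret at $(\bar x,z)$ exceeds ε.** Let $j$ be a best response to $\bar x$, and put
$$a=C(w,j)-C(w,z),\qquad d=C(x,z)-C(x,j).$$
The assumption says that $(1-p')a-p'd>\varepsilon$. Since $d\ge-1$, this gives $a>1/6>t'$. Also $a\le1-\mu'=\varepsilon+t'$.

Put $q=t'/a\in(0,1)$. Let $\bar y$ play $j$ with probability $q$ and $z$ otherwise. Then $C(w,\bar y)\ge\mu'+qa=1-\varepsilon$. Moreover,
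$$qd<\frac{t'}{p'}\Big(1-p'-\frac\varepsilon a\Big)\le\frac{t'}{p'}\Big(\frac{t'}{\varepsilon+t'}-p'\Big)=\frac{s'}k .$$
Now (6) with $y'=\bar y$ gives $R(w,\bar y)\ge\lambda'-kqd\ge1-\varepsilon$. Output $(w,\bar y)$.

**Step 4: $(\bar x,z)$ is an ε-NE.** Output it. Its welfare is at least
$$p'b+(1-p')(\lambda'+\mu')\ge V'-(1-b),\qquad\text{where } V'=p'+(1-p')(\lambda'+\mu').$$
By (8), it remains to show that $V'\ge2(1-\varepsilon)-11\theta$.

Let $\lambda,\mu,t$ be the quantities of Section 2 for the pair $(\varepsilon,k)$. Define
$$\varphi(\xi)=\frac{k\xi^2}{(\varepsilon+\xi)(k-1)(1-\varepsilon)},\qquad p=\varphi(\max(t,0)),\qquad V=p+(1-p)(\lambda+\mu).$$
If $t\le0$, then $V=\lambda+\mu\ge4\varepsilon\ge2(1-\varepsilon)$. If $t>0$, then $V\ge2(1-\varepsilon)$ by (3), because $(\varepsilon,k)$ is not critical.

We have $p'=\varphi(t')$ and $0\le t'-t\le2\theta$. On $[0,t']$, the derivative of φ lies between 0 and $2kt'/(\varepsilon(s'+kt'))\le3$. Hence $0\le p'-p\le6\theta$. Also $\lambda+\mu-\lambda'-\mu'=\theta(2+k+1/k)\le5\theta$ and $\lambda'+\mu'\le2$. Therefore
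$$V-V'=(1-p)(\lambda+\mu-\lambda'-\mu')+(p'-p)(\lambda'+\mu'-1)\le11\theta.\qquad∎$$

## 5. The algorithms

Let $\varepsilon\ge\varepsilon^*$. We may assume that δ is rational. Put $\theta=\min(\delta/21,1/600)$ and $\gamma=\theta^2/8$. By Lemma 5, to solve Best(ε, δ) it suffices to find an $(\varepsilon+\gamma)$-NE of welfare at least $\mathrm{OPT}_\varepsilon-\gamma$.

### Proof of Theorem 1(b)

Following [LMM], draw $O(\gamma^{-2}\log N)$ independent samples from each strategy of an optimal ε-NE, and pass to the empirical distributions. By Hoeffding's inequality and a union bound, with positive probability both expected payoffs and the payoffs of all $2N$ pure deviations change by at most $\gamma/2$. Enumerating all such empirical profiles therefore finds what we need, in time $N^{O(\delta^{-4}\log N)}$. ∎

### Small supports

Call a profile *thin* if one of its two strategies has support of size at most 3.

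A strategy with such a support is within $\ell_1$-distance γ of one of $O(N^3/\gamma^2)$ grid strategies. Moving to that grid strategy changes each payoff by at most $\gamma/2$ and each regret by at most γ. With one strategy fixed, upper bounds on both regrets are linear constraints on the other strategy. So we can optimize over thin profiles with bounded regrets, up to error γ in the regrets and the objective, by solving one linear program per grid strategy. We call this *grid search*. It works for the objective SW, and also for
$$\Lambda(x,y)=\min\{R(x,y),1-\varepsilon\}+\min\{C(x,y),1-\varepsilon\}\le\mathrm{SW}(x,y).$$

**Lemma 6.** *(i) Either some optimal ε-NE is thin, or $\max\Lambda\ge\mathrm{OPT}_\varepsilon$.*

*(ii) Some thin profile maximizes Λ over all profiles, and its regrets are at most $\max(\varepsilon,1-\varepsilon)$.*

*Proof.* Fix $y$. By Carathéodory's theorem in the plane, $x$ can be replaced by a strategy with support of size at most 3 without changing either payoff. The row regret is then unchanged as well.

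(i) Take an optimal ε-NE. If it pays the column player at least $1-\varepsilon$, this replacement keeps it an ε-NE. The case of the row player is symmetric. If both players get less than $1-\varepsilon$, then $\Lambda=\mathrm{OPT}_\varepsilon$ at this profile.

(ii) The replacement gives a thin maximizer. Suppose $f>\max(\varepsilon,1-\varepsilon)$ there. Then the row payoff is below $1-\varepsilon$. Move a small mass τ to a best-response row. This raises the first term of Λ by $\tau f$ and lowers the second by at most $\tau(1-\varepsilon)$, contradicting maximality. The same argument applies to $g$. ∎

### Proof of Theorem 1(c)

For $\varepsilon\ge1/2$, the profile in Lemma 6(ii) is an ε-NE. So in both cases of Lemma 6(i), some optimal ε-NE is thin. Apply grid search and then Lemma 5. ∎

### Proof of Theorem 2(b)

Let $\varepsilon=1/2-\eta$ with η sufficiently small. We run two procedures and return the best ε-NE found. The first is the procedure above with $\delta=\eta^2$. It succeeds if some optimal ε-NE is thin.

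Otherwise $\max\Lambda\ge\mathrm{OPT}_\varepsilon$. By Lemma 6(ii), grid search for Λ finds an $(\varepsilon+3\eta)$-NE $(x,y)$ with $\Lambda(x,y)\ge\mathrm{OPT}_\varepsilon-\eta^2$. Let $u,v$ be its payoffs. If it is an ε-NE we are done, so assume by symmetry that $f>\varepsilon$.

*Case 1: $g\le\varepsilon-10\eta$.* Move mass $\tau=1-\varepsilon/f\le10\eta$ to a best-response row. The row regret becomes ε, so the row payoff is still at most $1-\varepsilon$. The column regret is at most $g+\tau\le\varepsilon$. As in Lemma 6, Λ changes by at least $\tau(f-1+\varepsilon)\ge-20\eta^2$.

*Case 2: $g>\varepsilon-10\eta$.* Now $f,g\ge1/2-11\eta$, so $u,v\le1/2+11\eta$. Put $\tau=50\eta$. Let $S$ be the set of rows within $2\tau$ of a best response to $y$. Let $T$ be the set of columns within $2\tau$ of a best response to $x$. Put $X=\mathrm{conv}(S\cup\{x\})$ and $Y=\mathrm{conv}(T\cup\{y\})$.

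Each row in $S$ earns at least $u+f-2\tau\ge u+v-O(\eta)$ against $y$, and similarly for $T$. Hence
$$\mathrm{SW}(x',y),\ \mathrm{SW}(x,y')\ge u+v-O(\eta)\qquad\text{for all }x'\in X,\ y'\in Y.$$
Solve the linear program of Lemma 5 over $X\times Y$, with the maxima in $\tilde f,\tilde g$ restricted to $S,T$.

If its value is at most 2/5, take a step of length τ toward a minimizer. The payoff of each pure strategy changes by at most τ, so the new best responses lie in $S$ and $T$, and (5) applies. The regrets are at most
$$(1-\tau)(\varepsilon+3\eta)+\tfrac25\tau+2\tau^2\le\varepsilon-2\eta+O(\eta^2)\le\varepsilon.$$
The welfare is at least $(1-\tau)^2(u+v)+2\tau(1-\tau)(u+v-O(\eta))\ge u+v-O(\eta^2)$.

If its value exceeds 2/5, the dual strategies satisfy $w\in X$ and $z\in Y$. So (7) holds with 2/5 in place of $e$. Then $\rho$ and $1-\rho$ are at most 3/5, and $(w,z)$ pays both players at least $2/3\ge1-\varepsilon$. It is therefore an ε-NE of welfare at least $\max\Lambda\ge\mathrm{OPT}_\varepsilon$. ∎

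## 6. Hardness for every ε < 1/2

In a *free game* [AIM], two non-communicating provers receive independent uniform questions, and a verifier accepts or rejects their answers. We first prove the following.

**Proposition 7.** *There is an absolute constant $\sigma\in(0,1)$ with the following property. A 3CNF formula with $n$ clauses can be mapped, in deterministic time $2^{O(\sqrt n)}$, to a free game with $m=O(\sqrt n)$ questions and $2^{O(\sqrt n)}$ answers per prover. If the formula is satisfiable, some strategy pair is always accepted. Otherwise every strategy pair is rejected with probability greater than σ.*

The proof combines three ideas from the literature: a block partition in the style of [BPR], arithmetization with algebraic-geometry codes as in [BKKMS], and the tensor-testing argument of Dinur, Sudan and Wigderson [DSW].

### 6.1 Codes

Let $\mathbb F$ be the field with $64^2$ elements. We use two published constructions.

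**Fact A** ([GS]; polynomial-time construction in [SAKSD]). For each $M=64^j$ with $j\ge1$, there is a function field over $\mathbb F$ of genus at most $M$, with a rational place $P_\infty$ and at least $63M$ other rational places. Generator matrices for the evaluations at these places of the Riemann–Roch spaces $\mathcal L(rP_\infty)$, for $r=O(M)$, are computable in time $\mathrm{poly}(M)$.

**Fact B** ([CRVW]). There are constants $D_0$ and $\alpha>0$ such that, for every sufficiently large power of two $m$, the following bipartite graph can be constructed in polynomial time. It has $m$ left vertices of degree $D_0$ and at most $m/64$ right vertices. Every set $U$ of at most $\alpha m$ left vertices has at least $\frac34D_0|U|$ neighbours.

Given a large integer $K$, let $M$ be the least power of 64 with $M\ge K$, and put $m=32M$. Evaluate $\mathcal L(3MP_\infty)$ and $\mathcal L(12MP_\infty)$ at $m$ of the places in Fact A. This gives linear codes $L\subseteq L^+\subseteq\mathbb F^m$ with these properties:

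- $\dim L>2M$, by Riemann–Roch.
- Every coordinatewise product of at most four words of $L$ lies in $L^+$.
- A nonzero word of $L^+$ has at most $12M<m/2$ zeros.

In the graph of Fact B, counting edges shows that each $U$ with $|U|\le\alpha m$ has at least $|U|/2$ neighbours adjacent to exactly one vertex of $U$. Split each right vertex's neighbourhood into as few sets as possible of size at most $D=64D_0$, and call these sets *checks*. There are at most $m/32=M$ checks. Each coordinate lies in at most $D$ checks. For each $U$ with $|U|\le\alpha m$, at least $|U|/2$ checks meet $U$ in exactly one point.

Let $E$ consist of the words of $L$ that sum to zero on every check. Then $\dim E>M\ge K$. After permuting coordinates, we can choose $e_1,\dots,e_K\in E$ with $e_i(j)=\mathbf 1[i=j]$ for $j\le K$. Put
$$G_q=(e_1(q),\dots,e_K(q))^T\qquad(q\in[m]).$$
Any $m/2$ of these vectors span $\mathbb F^K$, since otherwise a nonzero word of $L^+$ would have $m/2$ zeros.

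**Lemma 8** (after [DSW]). *There is an absolute constant $\sigma\in(0,1)$ with the following property. Let $A,B$ be $m\times m$ matrices such that the rows of $A$ lie in $E$ and the columns of $B$ lie in $L^+$. If they differ in at most $\sigma m^2$ entries, then they agree on a rectangle $I\times J$ with $|I|,|J|\ge3m/4$.*

*Proof.* Let $J_0$ be the set of columns in which $A-B$ has more than $m/(2D)$ nonzero entries. Let $I$ be the set of rows in which it has at most $\alpha m/2$. Then $|J_0|\le2D\sigma m$ and $|I|\ge(1-2\sigma/\alpha)m$.

Take a check disjoint from $J_0$. The columns of $A$ that it indexes sum to zero. So the corresponding columns of $A-B$ sum to a word of $L^+$. That word has at most $m/2$ nonzero entries, so it is zero.

Let $T_i$ be the support of row $i$ of $A-B$, with $J_0$ removed. By the previous paragraph, a check disjoint from $J_0$ never meets $T_i$ in exactly one point. The same then holds for any union $U$ of sets $T_i$. At most $D|J_0|$ checks meet $J_0$. So whenever such a union has $|U|\le\alpha m$, it in fact satisfies
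$$|U|\le2D|J_0|\le4D^2\sigma m\le\alpha m/2,$$
provided σ is small.

Each $T_i$ with $i\in I$ has size at most $\alpha m/2$. Adding these sets one at a time shows that their whole union $U$ has size at most $4D^2\sigma m$. Take $J=[m]\setminus(J_0\cup U)$ and σ small enough. ∎

### 6.2 Proof of Proposition 7

**Row and column equations.** By the usual splitting of variables, assume that each variable occurs in at most three clauses. The number of clauses remains $O(n)$. Divide the clauses into $k=O(\sqrt n)$ groups of at most $k$ clauses each. A variable shares a group with fewer than $K:=9k$ other variables. Greedily colour the variables with $K$ colours, so that variables sharing a group get different colours.

Let $X$ be a $K\times K$ matrix of unknowns over $\mathbb F$. The entry $X_{ij}$ represents the variable of colour $j$ in group $i$, if there is one. Impose two kinds of equations.

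- For each clause of group $i$, impose $\prod(X_{ij}-b)=0$. The product is over the clause's literals, and $b\in\{0,1\}$ is the value that makes the literal true.
- In each column, equate each used entry with the first entry that represents the same variable.

This system is solvable exactly when the formula is satisfiable: a variable that receives a value outside $\{0,1\}$ can be set arbitrarily. After padding with trivial equations, the system has the form
$$\Phi_i(\text{row }i\text{ of }X)=0,\qquad\Psi_j(\text{column }j\text{ of }X)=0\qquad(i,j\in[K]),$$
where $\Phi_i,\Psi_j:\mathbb F^K\to\mathbb F^K$ are polynomial maps of degree at most 3.

For $q\in[m]$, put $\Phi^q=\sum_ie_i(q)\Phi_i$ and $\Psi^q=\sum_je_j(q)\Psi_j$. For any matrix $X$ and any $h\in\mathbb F^K$, the word
$$q\mapsto\langle\Phi^q(X^TG_q),h\rangle\tag{9}$$
lies in $L^+$, by the product property. Its value at $q=i\le K$ is $\langle\Phi_i(\text{row }i\text{ of }X),h\rangle$. The analogous statements hold for $\Psi^q(XG_q)$ and the columns of $X$. Let $L_0$ be the set of words of $L^+$ that vanish on $[K]$.

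**The game.** The first prover receives $q\in[m]$ and answers $(a,u)\in\mathbb F^K\times L_0$. The second receives $r\in[m]$ and answers $(b,v)\in\mathbb F^K\times L_0$. The verifier accepts if all three of the following hold:
$$\langle a,G_r\rangle=\langle b,G_q\rangle,\qquad\langle\Phi^q(a),G_r\rangle=v(q),\qquad\langle\Psi^r(b),G_q\rangle=u(r).$$
The sizes and the construction time are as claimed.

**Completeness.** Given a solution $X$, the provers answer $a_q=X^TG_q$ and $b_r=XG_r$. They define $v_r$ and $u_q$ by the second and third equations. These words lie in $L_0$ by (9) and its analogue.

**Soundness.** It suffices to consider deterministic strategies. Suppose they are rejected with probability at most σ.

Apply Lemma 8 to the two sides of the first equation. That equation then holds on a rectangle $I\times J$ with $|I|,|J|\ge3m/4$. Choose a basis of $\mathbb F^K$ among the vectors $G_r$ with $r\in J$, and define $X$ by $XG_r=b_r$ on this basis. The first equation gives $a_q=X^TG_q$ for all $q\in I$. Since the vectors $G_q$ with $q\in I$ span $\mathbb F^K$, it also gives $b_r=XG_r$ for all $r\in J$.

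Apply Lemma 8 to the second equation, obtaining a rectangle $I'\times J'$. Fix $r\in J'$. The word (9) with $h=G_r$ agrees with $v_r$ on $I\cap I'$, which has at least $m/2$ points. Both words lie in $L^+$, so they are equal. Since $v_r\in L_0$, we obtain
$$\langle\Phi_i(\text{row }i\text{ of }X),G_r\rangle=0\qquad(i\in[K],\ r\in J').$$
These vectors $G_r$ span $\mathbb F^K$, so $X$ satisfies all the row equations. The transposed argument, applied to the third equation, gives all the column equations. Hence the formula is satisfiable. ∎

### 6.3 Proof of Theorem 2(a)

We add strategies that punish concentrated play, as in [FNS, HK, ABC, BKW, DFS]. The cooperative payoff is set just above 1/2, as in [ABC]. Each cooperative strategy answers a constant number of questions at once, which lets us reach 1/2 even though σ is small.

Take the free game of Proposition 7. Fix an integer ℓ with $(1-\sigma/4)^\ell\le1/2$. Each player has two kinds of pure strategies:

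- A *list* is an ℓ-tuple of question–answer pairs for that player's prover.
- A *test* is a set $T\subseteq[m]$ of size $\lceil\sigma m/4\rceil$.

There are $2^{O(\sqrt n)}$ strategies. The payoffs are as follows.

- List against list: both players get $(1+\eta)/2$ if the verifier accepts all $\ell^2$ combinations, and 0 otherwise.
- Test $T$ against a list: the list gets 0. The test gets 1 if the list has no question in $T$, and 0 otherwise.
- Test against test: both players get 0.

**Completeness.** Each player draws ℓ independent uniform questions and answers them according to a perfect strategy pair. Each gets $(1+\eta)/2$. No list earns more, and every test earns at most 1/2. This is an exact equilibrium of welfare $1+\eta$.

**Soundness.** Put $c_1=\sigma/(32\ell^2)\le1/8$. Suppose the formula is unsatisfiable and some ε-NE has welfare at least $1+\eta-c_1\eta^2$. Let π be the probability that someone plays a test. Let ν be the probability that both play lists and some combination is rejected. Then
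$$\mathrm{SW}\le(1+\eta)(1-\pi-\nu)+\pi\le1+\eta-\eta\pi-\nu.$$
So $\pi\le\eta/8$ and $\nu\le c_1\eta^2$.

Each player's payoff is at most $(1+\eta)/2+\eta/8$. Since $\varepsilon=1/2-\eta$, no test earns more than $1-3\eta/8$. Consequently, for each player and each test set $T$, that player plays a list with a question in $T$ with probability at least $3\eta/8-\pi\ge\eta/4$.

Call a question *light* for a player if the probability of playing a list that contains it is less than $\eta/(4m)$. By a union bound, no test set consists only of light questions. So each player has fewer than $\sigma m/4$ light questions.

Define a randomized strategy for each prover. On a question that is not light, sample the corresponding player's list conditioned on containing that question, and return the first answer attached to it. On a light question, answer arbitrarily.

By Proposition 7, the rejection probabilities summed over all $m^2$ question pairs exceed $\sigma m^2$. Pairs involving a light question contribute at most $\sigma m^2/2$. The two players randomize independently, so the expected number of rejected combinations in the bimatrix game exceeds
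$$\Big(\frac\eta{4m}\Big)^2\cdot\frac{\sigma m^2}2=\frac{\sigma\eta^2}{32}.$$
But this expectation is at most $\ell^2\nu\le\sigma\eta^2/32$, a contradiction. ∎
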